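\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bs}{\mathbf s}

\title{The Stability Threshold for the D'Arcais Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The D'Arcais polynomials $P_n(x)$ are the coefficients of $\prod_{m\ge1}(1-q^m)^{-x}$. Heim and Neuhauser conjectured that their nonzero roots have negative real part, and this was recently shown to fail for a positive proportion of $n$. In this paper, we determine when it holds. For large $n$, the answer is decided by comparing $\sigma(n)/n$ with an explicit threshold between $7$ and $9$. In particular, the conjecture is true for all large primes, it is false whenever $\sigma(n)\ge 9n$, and the set on which it holds has a natural density strictly between $0$ and $1$. We also count the roots in the right half-plane up to a bounded error. Finally, we show that for all large $n$, the $n$-th coefficient of every nonzero purely imaginary power of the Euler product is nonzero.
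\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

In 1913, D'Arcais \cite{DA} considered the polynomials $P_n(x)$ defined by
\begin{equation}\label{eq:def}
\sum_{n\ge0}P_n(x)q^n:=\prod_{m\ge1}(1-q^m)^{-x}=\exp\Bigg(x\sum_{m\ge1}\frac{\sigma(m)}{m}q^m\Bigg),
\end{equation}
where $\sigma_s(m):=\sum_{d\mid m}d^s$ and $\sigma:=\sigma_1$. Their values include several classical sequences. For instance, $P_n(1)$ is the number of partitions of $n$, while $P_n(-24)$ is the value of Ramanujan's tau function at $n+1$. Lehmer's conjecture is therefore a statement about their roots. They also arise in combinatorics through the hook length formula of Nekrasov and Okounkov \cite{NO},
\[
P_n(x)=\sum_{\lambda\vdash n}\ \prod_{h\in\mathcal H(\lambda)}\Big(1+\frac{x-1}{h^2}\Big),
\]
in which $\mathcal H(\lambda)$ is the multiset of hook lengths of the partition $\lambda$.

Call $n\in\N$ \emph{stable} if $P_n(x)/x$ is a Hurwitz polynomial, that is, if all of its roots have negative real part. In their study of imaginary powers of the Dedekind eta function, Heim, Neuhauser, and Rupp \cite{HNR} verified that every $n\le700$ is stable. Heim and Neuhauser \cite[Conjecture~2 (New)]{HN} conjectured that every $n$ is stable and that the roots of $P_n$ are simple. Very recently, Charlton, Heim, Neuhauser, Stumpenhusen, and Tr\"oger \cite{CHNST} proved that a positive proportion of all $n$ are not stable, although every $n\le 1000$ is. This leaves the problem of deciding which $n$ are stable. To our knowledge, it was not known whether there are infinitely many.

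Our first result solves this problem asymptotically. To state it, we set
\begin{equation}\label{eq:Phi}
s_j(n):=\frac{\sigma_{1-2j}(n)}{\zeta(2j)}\qquad\text{and}\qquad
\Phi_n(y):=\sum_{j\ge1}s_j(n)\frac{y^{j-1}}{j!\,(j-1)!}.
\end{equation}
Let $v_n$ be the least $v>0$ for which $\Phi_n(iv)$ is real. We define
\begin{equation}\label{eq:T}
T(n):=\zeta(2)\sum_{m\ge1}(-1)^{m+1}s_{2m+1}(n)\frac{v_n^{2m}}{(2m)!\,(2m+1)!}.
\end{equation}
Lemma~\ref{lem:model} shows that $v_n$ exists and that $7.005<T(n)<8.85$ for every $n$.

\begin{theorem}\label{thm:threshold}
For every $\varepsilon>0$ there is an $n_0(\varepsilon)$ such that the following hold.
\begin{enumerate}[leftmargin=*]
\item If $n\ge n_0(\varepsilon)$ and $\sigma(n)/n\le T(n)-\varepsilon$, then $n$ is stable.
\item If $n\ge n_0(\varepsilon)$ and $\sigma(n)/n\ge T(n)+\varepsilon$, then $n$ is not stable.
\item No $n\in\N$ with $\sigma(n)/n\ge9$ is stable.
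\end{enumerate}
\end{theorem}

\begin{example}
All sufficiently large $n$ with $\sigma(n)\le 7n$ are stable. Since $\prod_{p\le41}\frac p{p-1}<7$, this includes all large $n$ with at most $13$ distinct prime factors. In the other direction, we have $\sigma(200!)>9\cdot200!$, so no multiple of $200!$ is stable. The threshold really depends on $n$: it tends to about $7.15$ along the primes and to about $8.43$ along the factorials.
\end{example}

Theorem~\ref{thm:threshold} leaves undecided only those $n$ for which $\sigma(n)/n$ is very close to $T(n)$. We show that these are rare, which gives the following refinement of \cite{CHNST}.

\begin{corollary}\label{cor:density}
Outside a set of density zero, $n$ is stable if and only if $\sigma(n)/n<T(n)$. The set of stable $n$ has a natural density, and this density lies strictly between $0$ and $1$.
\end{corollary}

\begin{remarks}\hfill\break
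(1) The numbers $s_j(n)$ describe the coefficient of $x^j$ in $P_n(x)$ for fixed $j$ and large $n$. For $j=2$ this goes back to Ingham \cite{Ingham}, and for general $j$ it is due to Starr \cite{Starr}. Large values of $\sigma(n)/n$ are also responsible for the failure of log-concavity of these coefficients (see \cite{CHS,Starr}). We need a version of these asymptotics that is uniform in $j$, and we prove one in Section~\ref{sec:near}.\\
(2) We have not computed $n_0(\varepsilon)$, so our results do not identify the smallest $n$ that is not stable.
\end{remarks}

One may also ask how badly stability can fail. Let $N(n)$ be the number of roots of $P_n(x)/x$ with $\re x\ge0$, counted with multiplicity. Our next result shows that these roots are few and lie very close to the origin.

\begin{theorem}\label{thm:count}
With an absolute implied constant, we have
\[
N(n)=\frac1\pi\log\frac{\sigma(n)}n+\frac3{2\pi}\log\log\frac{3\sigma(n)}n+O(1).
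\]
For all sufficiently large $n$, the roots counted by $N(n)$ are simple and satisfy $|x|\ll n^{-1}\log^2(3\sigma(n)/n)$.
\end{theorem}

By Gronwall's theorem on the maximal order of $\sigma(n)$, it follows that
\[
\limsup_{n\to\infty}\frac{N(n)}{\log\log\log n}=\frac1\pi .
\]

The conjecture of Heim and Neuhauser would have implied the analogue of Lehmer's conjecture for imaginary exponents, namely that $P_n(iv)\ne0$ for all real $v\neq0$. Although roots occur on both sides of the imaginary axis, this consequence is true for large $n$.

\begin{theorem}\label{thm:imaginary}
For all sufficiently large $n$, the only common root of $P_n(x)$ and $P_n(-x)$ is $0$. In particular, $P_n(iv)\neq0$ for every real $v\ne0$.
\end{theorem}

\begin{remark}
We do not settle whether the roots in the left half-plane are simple.
\end{remark}

The paper is organized as follows. Section~\ref{sec:prelim} collects the facts we need about the eta function, divisor sums, and Bessel functions. In Section~\ref{sec:near}, we show that $\Phi_n$ approximates $P_n(x)/x$ near the origin after rescaling. In Section~\ref{sec:far}, we exclude roots from the rest of the right half-plane. We prove Theorem~\ref{thm:threshold} and Corollary~\ref{cor:density} in Section~\ref{sec:threshold}, and Theorems~\ref{thm:count} and~\ref{thm:imaginary} in Section~\ref{sec:count}.

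\section{Preliminaries}\label{sec:prelim}

Implied constants are absolute unless stated otherwise.

\subsection{The logarithm of the Euler product}
Put $a(m):=\sigma(m)/m=\sum_{d\mid m}1/d$. For $\re t>0$, we define
\begin{equation}\label{eq:G}
G(t):=\sum_{m\ge1}a(m)e^{-mt}=\sum_{m\ge1}\frac1{m(e^{mt}-1)},\qquad R(t):=-G'(t),\qquad S(t):=G''(t).
\end{equation}
Thus $R(t)=\sum_{m\ge1}\sigma(m)e^{-mt}$ is the weight $2$ Eisenstein series without its constant term, and \eqref{eq:def} reads $\sum_nP_n(x)e^{-nt}=e^{xG(t)}$. Differentiating gives
\begin{equation}\label{eq:rec}
nP_n(x)=x\sum_{k=1}^n\sigma(k)P_{n-k}(x).
\end{equation}
In particular, $n!P_n(x)$ is a monic polynomial in $\Z[x]$. The transformation law of the Dedekind eta function (see \cite[Chapter~3]{Apostol}) states that
\begin{equation}\label{eq:modular}
G(t)=g(t)+G\Big(\frac{4\pi^2}t\Big),\qquad\text{where}\quad g(t):=\frac{\pi^2}{6t}+\frac12\log\frac t{2\pi}-\frac t{24}.
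\end{equation}

\subsection{Divisor sums and roots of unity}
For real $X\ge0$, we have
\begin{equation}\label{eq:means}
\sum_{m\le X}a(m)\le\zeta(2)X
\qquad\text{and}\qquad
\sum_{m\le X}a(m)^2\le\sum_{d,e\ge1}\frac{X}{de\operatorname{lcm}(d,e)}\le\zeta(\tfrac32)^2X,
\end{equation}
since $\operatorname{lcm}(d,e)\ge\sqrt{de}$. Writing $t=\rho+i\theta$, partial summation and Parseval's identity give
\begin{equation}\label{eq:Gbounds}
G^{(k)}(t)\ll\rho^{-k-1}\quad(0\le k\le3)
\qquad\text{and}\qquad
\int_{-\pi}^{\pi}|G(\rho+i\theta)|^2\,d\theta\ll\frac1\rho .
\end{equation}

Let $k(\omega)$ denote the order of a root of unity $\omega$. Detecting the condition $d\mid n$ with $d$-th roots of unity yields Ramanujan's expansion
\begin{equation}\label{eq:ramanujan}
s_j(n)=\sum_\omega\frac{\omega^n}{k(\omega)^{2j}}\qquad(j\ge2),
\end{equation}
where the sum runs over all roots of unity. We call a sequence $\bs=(s_j)_{j\ge2}$ \emph{admissible} if
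\[
\frac1{\zeta(2j)}\le s_j\le\frac{\zeta(2j-1)}{\zeta(2j)}\qquad\text{for all }j\ge2 .
\]
The sequences $\bs(n):=(s_j(n))_{j\ge2}$ and $(1,1,\ldots)$ are admissible. The two bounds equal $\sum_k\mu(k)k^{-2j}$ and $\sum_k\varphi(k)k^{-2j}$, and $\zeta(3)/\zeta(4)<10/9$. Hence every admissible sequence satisfies
\begin{equation}\label{eq:adm}
|s_j-1|\le\sum_{k\ge2}\frac{\varphi(k)}{k^{2j}}\le\frac{4^{2-j}}9 .
\end{equation}

\subsection{Bessel functions}
For $\nu\in\{1,2\}$, let
\[
B_\nu(y):=\sum_{m\ge0}\frac{y^m}{m!\,(m+\nu)!},
\]
so that $B_\nu(w^2/4)=(2/w)^\nu I_\nu(w)$ and $B_1'=B_2$. We use two classical facts (see \cite[\S\S7.23, 15.25, 15.41]{Watson}). First, $\nu!B_\nu(y)=\prod_k(1+y/y_{\nu,k})$ with all $y_{\nu,k}>0$. Second,
\begin{equation}\label{eq:besselasymp}
B_1(w^2/4)=\sqrt{2/\pi}\;w^{-3/2}e^w\big(1+O(|w|^{-1})\big)\qquad\big(|w|\ge1,\ |\arg w|\le\tfrac{3\pi}{10}\big).
\end{equation}
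For real $A$ and admissible $\bs$, we put
\[
\Phi(y)=\Phi(A,\bs;y):=A+\sum_{j\ge2}s_j\frac{y^{j-1}}{j!\,(j-1)!},
\]
so that $\Phi_n(y)=\Phi(s_1(n),\bs(n);y)$. The next lemma compares $\Phi$ with $B_1$.

\begin{lemma}\label{lem:bessel}
If $\re y\ge0$, then
\begin{equation}\label{eq:bessellower}
|B_\nu(y)|^2\ge\sum_{m\ge0}\frac{|y|^{2m}}{m!\,(m+\nu)!\,(2m+\nu)!},
\end{equation}
and
\begin{equation}\label{eq:compare}
|\Phi(y)-(A-1)-B_1(y)|\le0.26\,|B_1(y)|,\qquad|\Phi'(y)-B_2(y)|\le0.2\,|B_2(y)|.
\end{equation}
\end{lemma}

\begin{proof}
The product formula shows that $|B_\nu(y)|^2\ge B_\nu(i|y|)B_\nu(-i|y|)$. The coefficient of $z^\ell$ in $B_\nu(z)B_\nu(-z)$ is
\[
\frac1{(\ell+\nu)!^2}\sum_k(-1)^k\binom{\ell+\nu}k\binom{\ell+\nu}{\ell-k},
\]
and the sum here is the coefficient of $z^\ell$ in $(1-z^2)^{\ell+\nu}$. This gives \eqref{eq:bessellower}. By the Cauchy--Schwarz inequality, we deduce that
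\[
\Bigg|\sum_{m\ge0}\frac{c_my^m}{m!\,(m+\nu)!}\Bigg|\le|B_\nu(y)|\Bigg(\sum_{m\ge0}|c_m|^2\binom{2m+\nu}m\Bigg)^{1/2}
\]
for any bounded sequence $(c_m)$. Note that $\binom{2m+\nu}m\le2^{\nu-1}4^m$. For $\nu=1$, take $c_0=0$ and $c_m=s_{m+1}-1$. By \eqref{eq:adm}, the last factor is then at most $\frac49\sqrt{1/3}<0.26$. For $\nu=2$, take $c_m=s_{m+2}-1$, and the factor is at most $\frac19\sqrt{8/3}<0.2$.
\end{proof}

\section{Limiting behavior of $P_n$ near the origin}\label{sec:near}

The roots that decide stability have size about $1/n$. We therefore rescale and write
\begin{equation}\label{eq:fn}
y:=\zeta(2)nx\qquad\text{and}\qquad f_n(y):=\frac{P_n(x)}{\zeta(2)x}.
\end{equation}

\begin{proposition}\label{prop:near}
Let $n,D\in\N$ and $H:=1+\log D$. For $|y|\le Y$, we have
\[
|f_n(y)-\Phi_n(y)|\le\frac{3}{\sqrt D}\,e^{3\sqrt Y}+\frac{D^2H}n\,e^{3\sqrt{HY}}.
\]
In particular, $f_n(y)=\Phi_n(y)+O(n^{-1/9})$ for $|y|\le\sqrt{\log n}$.
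\end{proposition}

\begin{proof}
Let $*$ denote additive convolution of sequences indexed by $\N$, and put $\lambda_j:=(j-1)!/(\zeta(2)^jn^{j-1})$. By \eqref{eq:def},
\[
f_n(y)=\sum_{j\ge1}\lambda_j\,a^{*j}(n)\frac{y^{j-1}}{j!\,(j-1)!}.
\]
The term $j=1$ is exactly $s_1(n)$. For $j\ge2$, we claim that
\begin{equation}\label{eq:coeff}
|\lambda_j\,a^{*j}(n)-s_j(n)|\le j^2\Big(\frac3{\sqrt D}+\frac{D^2H^j}n\Big).
\end{equation}

We first truncate. Write $a=a_D+b_D$, where $a_D(m):=\sum_{d\mid m,\,d\le D}1/d$. As in \eqref{eq:means}, we have
\[
\sum_{m\le n}b_D(m)^2\le n\Big(\sum_{d>D}d^{-3/2}\Big)^2\le\frac{4n}D .
\]
So $(b_D*a)(m)\le2\zeta(\frac32)n/\sqrt D$ for $m\le n$, by Cauchy--Schwarz. The first bound in \eqref{eq:means} and induction show that $\sum_{m\le X}a^{*k}(m)\le(\zeta(2)X)^k/k!$. Since $0\le a^{*j}-a_D^{*j}\le j\,b_D*a^{*(j-1)}$, we obtain
\begin{equation}\label{eq:err1}
0\le\lambda_j\big(a^{*j}(n)-a_D^{*j}(n)\big)\le\frac{2\zeta(\frac32)}{\zeta(2)^2}\,\frac{j(j-1)}{\sqrt D}\le\frac{2j^2}{\sqrt D}.
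\end{equation}

Next, we expand $a_D(m)=\sum_\omega\gamma_\omega\omega^m$, where $\gamma_\omega:=\sum_{d\le D,\ \omega^d=1}d^{-2}$. These coefficients satisfy $\sum_\omega\gamma_\omega\le H$ and $\gamma_\omega\le\zeta(2)/k(\omega)^2$, and we have
\[
a_D^{*j}(n)=\sum_{\omega_1,\ldots,\omega_j}\gamma_{\omega_1}\cdots\gamma_{\omega_j}\sum_{m_1+\cdots+m_j=n}\omega_1^{m_1}\cdots\omega_j^{m_j}.
\]
Distinct roots of unity $\omega,\omega'$ of order at most $D$ satisfy $|\omega-\omega'|\ge4/D^2$. Hence $|\sum_{m+m'=M}\omega^m\omega'^{m'}|\le D^2/2$ for every $M$. If the $\omega_i$ are not all equal, the inner sum is therefore at most $\frac12D^2n^{j-2}/(j-2)!$ in absolute value. It follows that
\begin{equation}\label{eq:err2}
\Bigg|\lambda_j\,a_D^{*j}(n)-\prod_{i=1}^{j-1}\Big(1-\frac in\Big)\sum_\omega\Big(\frac{\gamma_\omega}{\zeta(2)}\Big)^j\omega^n\Bigg|\le\frac{j^2D^2H^j}{4n}.
\end{equation}
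The product differs from $1$ by at most $j^2/(2n)$, and the sum is at most $10/9$ in absolute value. Finally, by \eqref{eq:ramanujan} and \eqref{eq:means}, this sum differs from $s_j(n)$ by at most
\[
\sum_\omega\frac{j}{k(\omega)^2}\Big(\frac1{k(\omega)^2}-\frac{\gamma_\omega}{\zeta(2)}\Big)
=\frac j{\zeta(2)}\sum_{d>D}\frac1{d^2}\sum_{k\mid d}\frac{\varphi(k)}{k^2}
\le\frac j{\zeta(2)}\sum_{d>D}\frac{a(d)}{d^2}\le\frac{2j}D .
\]
Together with \eqref{eq:err1} and \eqref{eq:err2}, this proves \eqref{eq:coeff}.

The stated bound follows by summing over $j$, because
\[
\sum_{j\ge2}\frac{j^2Y^{j-1}}{j!\,(j-1)!}\le\sum_{m\ge0}\frac{(2Y)^m}{m!^2}\le e^{3\sqrt Y}.
\]
For the last assertion, take $D=\lfloor n^{1/4}\rfloor$.
\end{proof}

\section{Nonvanishing of $P_n$ away from the origin}\label{sec:far}

In this section, we treat the part of the right half-plane not covered by Proposition~\ref{prop:near}.

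\begin{proposition}\label{prop:far}
If $n$ is sufficiently large, $\re x\ge0$, and $\zeta(2)n|x|\ge\sqrt{\log n}$, then $P_n(x)\ne0$.
\end{proposition}

We use the saddle point method. The main task is to show that on every circle, $|e^{xG}|$ has a single dominant peak. Let $0<\rho\le3$ and $0\le\alpha\le\pi/2$, and put
\[
t=\rho+i\theta,\qquad F(\theta):=\re\big(e^{i\alpha}G(\rho+i\theta)\big).
\]

\subsection{Locating the peak}
Each term of the Lambert series in \eqref{eq:G} moves on a circle as $\theta$ varies. Indeed, for $|\theta|\le\pi$, we have
\[
\frac1{e^t-1}=\frac1{e^{2\rho}-1}+\frac{e^{-i\psi}}{2\sinh\rho},\qquad\text{where}\quad\tan\frac\psi2=\frac{\tan(\theta/2)}{\tanh(\rho/2)},\quad|\psi|\le\pi .
\]
Set $r_m:=1/(2m\sinh m\rho)$. Then $F(\theta)=G(2\rho)\cos\alpha+\sum_{m\ge1}r_m\cos(\alpha-\psi_m)$ for certain angles $\psi_m$ with $\psi_1=\psi$. Consequently,
\begin{equation}\label{eq:Fupper}
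F(\theta)\le M-r_1\big(1-\cos(\alpha-\psi)\big),
\end{equation}
where
\[
M:=G(2\rho)\cos\alpha+\sum_{m\ge1}r_m=G(\rho)-(1-\cos\alpha)G(2\rho).
\]
The value $M$ is nearly attained.

\begin{lemma}\label{lem:peak}
We have $\max F\ge M-0.29\,r_1$.
\end{lemma}

\begin{proof}
If $\rho\ge1.4$, choose $\theta$ with $\psi=\alpha$. Then
\[
\frac{M-F(\theta)}{r_1}\le2\sum_{m\ge2}\frac{\sinh\rho}{m\sinh m\rho}\le\frac1{2\cosh\rho}+\frac23\,\frac{e^{-2\rho}}{1-e^{-\rho}}<0.29 .
\]
If $\rho\le1.4$, put $\beta:=\alpha/2$ and choose $\theta=\rho\tan\beta$, so that $t=\rho e^{i\beta}/\cos\beta$. By \eqref{eq:modular}, replacing $G$ by $g$ changes $M-F(\theta)$ by at most $3G(2\pi^2/\rho)<10^{-5}$. The terms $\pi^2/(6t)$ and $t/24$ of $g$ cancel, and we find
\[
g(\rho)-(1-\cos\alpha)g(2\rho)-\re\big(e^{i\alpha}g(t)\big)
=\tfrac12\big(\beta\sin\alpha+\cos\alpha\log\cos\beta-(1-\cos\alpha)\log2\big).
\]
Let $z:=\sin^2\beta\le\frac12$. Since $\beta\cot\beta\le1-z/3$ and $\log\cos\beta\le-z/2$, the right-hand side is at most $z(\frac34-\log2+\frac z6)<0.071$. On the other hand, $0.29\,r_1\ge0.29/(2\sinh1.4)>0.076$.
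\end{proof}

Let $J$ be the open interval of those $\theta$ for which $|\psi-\alpha|<\pi/4$. As $1-\cos\frac\pi4>0.292$, Lemma~\ref{lem:peak} and \eqref{eq:Fupper} show that
\begin{equation}\label{eq:outside}
F(\theta)\le\max F-0.002\,r_1\qquad\text{for }\theta\in[-\pi,\pi]\setminus J .
\end{equation}
On $J$ we have $|\psi|\le3\pi/4$, and in this range the modular transformation is very accurate.

\begin{lemma}\label{lem:convex}
If $0<\rho\le3$ and $|\psi|\le3\pi/4$, then $|t|\asymp\rho$ and
\[
|R(t)|\asymp\rho^{-2},\qquad|\arg R(t)|<\frac{3\pi}2,\qquad\re\frac{S(t)}{R(t)}\ge\frac\rho{|t|^2}.
\]
Here $\arg R$ is the continuous branch that vanishes at $\theta=0$.
\end{lemma}

\begin{proof}
We have $|\theta|\le\theta_1(\rho):=2\arctan\big((1+\sqrt2)\tanh\frac\rho2\big)\le(1+\sqrt2)\rho$. Hence $|\arg t|\le3\pi/8$, and
\[
\kappa:=\re\frac{4\pi^2}t=\frac{4\pi^2\rho}{|t|^2}\ge\frac{5.78}\rho .
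\]
We claim that $\kappa\ge8$, or equivalently that $\theta^2\le\rho(\pi^2/2-\rho)$. This is clear for $\rho\le0.72$. For larger $\rho$ it follows from the table below, since $\theta_1$ is increasing and $\rho(\pi^2/2-\rho)$ is concave.
\[
\begin{array}{c|ccccc}
\rho&0.72&1&1.4&2&3\\ \hline
\text{upper bound for }\theta_1(\rho)^2& &2.83&3.77&4.61&5.22\\
\text{lower bound for }\rho(\pi^2/2-\rho)&3.03&3.93&4.94&5.86&5.80
\end{array}
\]

Differentiating \eqref{eq:modular} gives
\begin{equation}\label{eq:Rformula}
R(t)=\frac{Q(t)\,(1-\xi(t))}{24t^2},\qquad Q(t):=t^2-12t+4\pi^2,\qquad\xi(t):=\frac{96\pi^2R(4\pi^2/t)}{Q(t)}.
\end{equation}
The two roots $t_\pm$ of $Q$ have real part $6$. So $|Q|\ge(6-\rho)^2\ge9$ and $|Q'/Q|\le2/3$. We also have $\rho|Q|\ge150/\kappa$. For $\rho\le0.72$ this follows from $\rho\ge5.78/\kappa$, and otherwise it follows from $\rho(6-\rho)^2\ge20$.

Since $\kappa\ge8$, both $|R(4\pi^2/t)|$ and $|S(4\pi^2/t)|$ are at most $S(\kappa)\le1.01e^{-\kappa}$. Therefore $|\xi|\le960e^{-8}/9<0.036$, and
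\[
\frac{|t|^2}\rho|\xi'|\le\frac{960\cdot4\pi^2e^{-\kappa}}{\rho|Q|}+\frac{4\pi^2}\kappa\cdot\frac23\,|\xi|\le253\,\kappa e^{-\kappa}+0.12<0.81 .
\]
Now \eqref{eq:Rformula} yields
\[
\frac{S(t)}{R(t)}=\frac2t+\frac1{t_+-t}+\frac1{t_--t}+\frac{\xi'}{1-\xi}.
\]
The first term has real part $2\rho/|t|^2$, the next two have positive real part, and the last has modulus less than $\rho/|t|^2$. This proves the third assertion. The other two follow from \eqref{eq:Rformula}, because $\re Q=(6-\rho)^2+4\pi^2-36-\theta^2>0$.
\end{proof}

\begin{lemma}\label{lem:saddle}
The function $F$ has a unique maximum point $\theta_0\in[-\pi,\pi]$, and $\theta_0$ depends continuously on $\rho$. At $t_0:=\rho+i\theta_0$, the number $e^{i\alpha}R(t_0)$ is positive and $\asymp\rho^{-2}$. Moreover, there is an absolute constant $c>0$ such that
\[
\re\big(e^{i\alpha}S(t_0)\big)\ge\frac c{\rho^3},\qquad F(\theta_0)\ge\frac c\rho,\qquad
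F(\theta_0+u)\le F(\theta_0)-\frac c\rho\min\Big(1,\frac{u^2}{\rho^2}\Big)\quad(|u|\le\pi).
\]
\end{lemma}

\begin{proof}
On $J$, we have $F'=|R|\sin(\alpha+\arg R)$. By Lemma~\ref{lem:convex}, the angle $\alpha+\arg R$ lies in $(-2\pi,2\pi)$, and its derivative $-\re(S/R)$ is negative. So a local maximum of $F$ in $J$ can occur only where this angle is zero, which happens at most once. By \eqref{eq:outside}, every global maximum lies in $J$. Hence $\theta_0$ is unique and $e^{i\alpha}R(t_0)>0$. Continuity in $\rho$ follows from uniqueness.

Lemma~\ref{lem:convex} gives the size of $R(t_0)$, and also $\re(e^{i\alpha}S(t_0))=|R(t_0)|\re(S(t_0)/R(t_0))\gg\rho^{-3}$. Lemma~\ref{lem:peak} gives $F(\theta_0)\ge0.71\,r_1\gg1/\rho$.

By Taylor's theorem and \eqref{eq:Gbounds}, there is an absolute $c_1\in(0,1)$ such that $F(\theta_0)-F(\theta_0+u)\gg u^2/\rho^3$ for $|u|\le c_1\rho$. On the complementary arc, the maximum of $F$ is attained either at an endpoint or at a local maximum of $F$. Such a local maximum lies outside $J$, so \eqref{eq:outside} applies to it. In both cases, the value is below $F(\theta_0)$ by $\gg1/\rho$.
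\end{proof}

\subsection{Proof of Proposition~\ref{prop:far}}
Suppose first that $|x|\ge16n$. Since $\sigma(k)\le k(k+1)/2$, we have $\sum_{k\ge2}\sigma(k)8^{1-k}\le(8/7)^3-1<\frac12$. Induction with \eqref{eq:rec} then gives $|P_m(x)|\ge8|P_{m-1}(x)|$ for $1\le m\le n$. Hence $P_n(x)\ne0$.

Now let $|x|<16n$. By conjugation, we may assume that $\alpha:=\arg x\in[0,\pi/2]$. The number $|R(t_0)|$ tends to infinity as $\rho\to0$, and at $\rho=3$ it is at most $R(3)\le e^{-3}(1-e^{-3})^{-3}<1/16$. So we can choose $\rho\in(0,3)$ such that
\[
xR(t_0)=n .
\]
Put $\Lambda:=|x|/\rho$. As $n\asymp|x|/\rho^2$, we have $\Lambda\asymp\sqrt{n|x|}\gg(\log n)^{1/4}$. By Cauchy's formula,
\begin{equation}\label{eq:cauchy}
P_n(x)=x\,a(n)+\frac1{2\pi}\int_{-\pi}^\pi\big(e^{xG(t)}-1-xG(t)\big)e^{nt}\,du,\qquad t=t_0+iu .
\end{equation}
We compare each part of \eqref{eq:cauchy} with $\mathcal M:=\rho\Lambda^{-1/2}|e^{xG(t_0)+nt_0}|$. Note that $|e^{xG(t_0)}|\ge e^{c\Lambda}$ by Lemma~\ref{lem:saddle}.

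For $|u|\le\rho$, substitute $u=\rho z/\sqrt\Lambda$. By the choice of $\rho$ and \eqref{eq:Gbounds},
\[
x\big(G(t)-G(t_0)\big)+n(t-t_0)=-\tfrac12hz^2+O\big(|z|^3\Lambda^{-1/2}\big),\qquad h:=e^{i\alpha}\rho^3S(t_0).
\]
By Lemma~\ref{lem:saddle}, the left-hand side has real part at most $-cz^2$, and $c\le\re h\le|h|\ll1$. Therefore, uniformly in $\rho$ and $\alpha$ as $\Lambda\to\infty$,
\[
\int_{-\rho}^{\rho}e^{xG(t)+nt}\,du=\frac{\rho\,e^{xG(t_0)+nt_0}}{\sqrt\Lambda}\Big(\sqrt{2\pi/h}+o(1)\Big).
\]
This has modulus $\gg\mathcal M$.

Three contributions remain. The terms $1+xG(t)$ on $|u|\le\rho$ contribute $O(\Lambda^{3/2}e^{-c\Lambda}\mathcal M)$. On $\rho\le|u|\le\pi$, we use $|e^w-1-w|\le|w|^2\max(1,e^{\re w})$ together with Lemma~\ref{lem:saddle} and \eqref{eq:Gbounds}. This part of the integral is
\[
\ll\frac{|x|^2}\rho\,e^{-c\Lambda}\big|e^{xG(t_0)+nt_0}\big|=\Lambda^{5/2}e^{-c\Lambda}\mathcal M .
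\]
Lastly, $|x|a(n)\le\rho\Lambda(1+\log n)\le\Lambda^{3/2}e^{-c\Lambda}(1+\log n)\mathcal M$. Since $\Lambda\gg(\log n)^{1/4}$, all three contributions are $o(\mathcal M)$. Thus $P_n(x)\neq0$ for large $n$. \qed

\section{The stability threshold}\label{sec:threshold}

We begin with the model function $\Phi(A,\bs;y)$. For real $v$, write
\[
\Phi(iv)=A-U(v^2)+\frac{iv}2V(v^2),
\]
where
\begin{align*}
U(u)&:=\frac{s_3u}{12}-\frac{s_5u^2}{2880}+\frac{s_7u^3}{7!\,6!}-\frac{s_9u^4}{9!\,8!}+\cdots,\\
V(u)&:=s_2-\frac{s_4u}{72}+\frac{s_6u^2}{43200}-\frac{2s_8u^3}{8!\,7!}+\cdots.
\end{align*}

\begin{lemma}\label{lem:model}
Let $\bs$ be admissible.
\begin{enumerate}[leftmargin=*]
\item On $[0,196]$ we have $V'<-0.004$ and $U'<0.1$. On $[0,100]$ we have $U'>0$. Moreover,
\[
V(74)>0,\qquad V(100)<-0.038,\qquad U(74)>4.259,\qquad U(100)<5.378 .
\]
\item The function $V$ has a unique zero $u_{\bs}$ in $[0,196]$. The number $\tau(\bs):=U(u_{\bs})$ lies in $(4.259,5.378)$, and it is a Lipschitz function of $\bs$ for the supremum norm. We have $v_n^2=u_{\bs(n)}$ and $T(n)=\zeta(2)\tau(\bs(n))$.
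\item For every $\delta>0$ there is a $c(\delta)>0$, independent of $\bs$, such that $|\Phi(y)|\ge c(\delta)$ whenever $\re y\ge0$ and $\frac12\le A\le\tau(\bs)-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Admissibility and \eqref{eq:adm} give
\[
s_2\in[0.923,\tfrac{10}9],\qquad s_3\in[0.982,1.028],\qquad s_4\in[0.995,1.007],\qquad s_j\in[0.998,1.002]\quad(j\ge5).
\]
For $0\le u\le196$, the series for $U,V,U',V'$ alternate, and their terms decrease in size from the second term on. Hence
\[
V'(u)\le-\frac{0.995}{72}+\frac{1.002\,u}{21600}
\qquad\text{and}\qquad
\frac{0.982}{12}-\frac{1.002\,u}{1440}\le U'(u)\le\frac{1.028}{12}.
\]
In the same way,
\begin{align*}
V(74)&\ge0.923-1.035+0.1265-0.004,&V(100)&\le1.1112-1.3819+0.232,\\
U(74)&\ge6.0556-1.9052+0.1114-0.0021,&U(100)&\le8.5667-3.4652+0.2762 .
\end{align*}
This proves (1). Part (2) follows, because changing $\bs$ by $\delta$ in the supremum norm changes $U$ and $V$ by $O(\delta)$ on $[0,196]$.

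For (3), let $0<A<\tau(\bs)$, so that $|A-1|<4.38$. If $\re y\ge0$ and $|y|\ge14$, the first three terms of \eqref{eq:bessellower} give $|B_1(y)|>6.6$. Then $|\Phi(y)|>0.74\cdot6.6-4.38>\frac12$ by \eqref{eq:compare}. On the segment $[-14i,14i]$, the function $\Phi$ is real only at $0$ and $\pm i\sqrt{u_{\bs}}$. Its values there are $A$ and $A-\tau(\bs)$, which are nonzero.

So $\Phi$ has no zero on the boundary of the half-disc $\{\re y\ge0,\ |y|\le14\}$. The number of zeros inside is therefore unchanged if we first move $A$ to $1$ and then move $\bs$ linearly to $(1,1,\ldots)$. At the end of this deformation $\Phi=B_1$, so this number is zero.

Finally, the admissible sequences form a compact set in the product topology, and $\Phi$ and $\tau$ are continuous for this topology. This gives a uniform lower bound on the half-disc.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}}
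We may assume that $\varepsilon\le1$. Put $\delta:=\varepsilon/\zeta(2)$, $\bs:=\bs(n)$, and $A:=s_1(n)=\sigma(n)/(\zeta(2)n)>\frac12$.

(1) Here $A\le\tau(\bs)-\delta$. For large $n$, Lemma~\ref{lem:model}(3) and Proposition~\ref{prop:near} show that $f_n$ has no zero with $\re y\ge0$ and $|y|\le\sqrt{\log n}$. Proposition~\ref{prop:far} covers the rest of the half-plane.

(2) If $n$ is stable, then $\arg f_n(iv)$ is a nondecreasing function of $v$, as one sees by factoring $f_n$. Since $f_n(0)>0$, it follows that $n$ is not stable if there is a $v^*>0$ with
\begin{equation}\label{eq:criterion}
\re f_n(iv)>0\quad\text{for }0\le v\le v^*,\qquad\text{and}\qquad\im f_n(iv^*)<0 .
\end{equation}
Now suppose that $A\ge\tau(\bs)+\delta$, and take $v^*:=\sqrt{u_{\bs}+\delta}$. Lemma~\ref{lem:model}(1) gives $\re\Phi_n(iv)\ge0.9\,\delta$ on $[0,v^*]$ and $\im\Phi_n(iv^*)\le-0.016\,\delta$. By Proposition~\ref{prop:near}, condition \eqref{eq:criterion} holds for large $n$.

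(3) Robin \cite[Th\'eor\`eme~2]{Robin} proved unconditionally that, with $\gamma$ denoting Euler's constant,
\[
\frac{\sigma(n)}n\le e^\gamma\log\log n+\frac{0.6483}{\log\log n}\qquad(n\ge3).
\]
Hence $\sigma(n)\ge9n$ forces $n>10^{56}$. Proposition~\ref{prop:near} with $Y=10$ and $D=10^{14}$ then gives
\[
|f_n(y)-\Phi_n(y)|\le0.004+\frac{2\cdot10^{53}}n<0.01\qquad(|y|\le10).
\]
Since $A\ge9/\zeta(2)>5.47$, Lemma~\ref{lem:model}(1) shows that $\re\Phi_n(iv)>0.09$ on $[0,10]$ and that $\im\Phi_n(10i)<-0.19$. So \eqref{eq:criterion} holds with $v^*=10$. \qed

\subsection{Proof of Corollary~\ref{cor:density}}
Put $X(n):=s_1(n)-\tau(\bs(n))$. We use the standard probabilistic model for divisibility. Let $(e_p)$ be independent random variables indexed by the primes, with $\Prob(e_p=k)=(1-1/p)p^{-k}$ for $k\ge0$. Define random variables $s_j$ as in \eqref{eq:Phi}, summing over the divisors of the formal product $\prod_pp^{e_p}$. Then $s_1$ has mean $1$, the sequence $\bs=(s_j)_{j\ge2}$ is admissible, and we set $X:=s_1-\tau(\bs)$.

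Suppose that we keep only the divisors $d\le D$. Since $\tau$ is Lipschitz, this changes $X$ by $O(1/D)$ in mean, and it changes $X(n)$ by $O(1/D)$ on average over any initial segment of $\N$. The truncated function of $n$ is periodic and has the same distribution as the truncated random variable. Letting $D\to\infty$, we see that $X(n)$ has a limiting distribution, namely that of $X$.

We claim that the event $Z:=\{X=0\}$ has probability zero. Changing $e_p$ from $0$ to $1$ increases $s_1$ by at least $1/(\zeta(2)p)$, and it changes $\tau(\bs)$ by $O(p^{-3})$. For all large $p$, it therefore strictly increases $X$. Suppose that $\Prob(Z)>0$. Then there is an event $\mathcal C$, depending on finitely many $e_p$, with $\Prob(Z\mid\mathcal C)>0.9$. For all large $p$, we have
\[
\Prob(Z\mid\mathcal C,\,e_p=0)+\Prob(Z\mid\mathcal C,\,e_p=1)\le1 .
\]
The first term tends to $\Prob(Z\mid\mathcal C)$, so the second is at most $0.1$ for all $p$ beyond some $p_1$. Let $\Sigma_m$ count the primes $p_1<p\le m$ with $e_p=1$. Conditionally on $\mathcal C$, we then have $\mathbb E(\Sigma_m\mathbf 1_Z)\le0.1\,\mathbb E\Sigma_m$. However, $\operatorname{Var}\Sigma_m\le\mathbb E\Sigma_m\to\infty$, so $\mathbb E(\Sigma_m\mathbf 1_Z)/\mathbb E\Sigma_m\to\Prob(Z\mid\mathcal C)>0.9$. This contradiction proves the claim.

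It follows that the upper density of $\{n:|X(n)|\le\delta\}$ tends to zero with $\delta$. By Theorem~\ref{thm:threshold}, the set of stable $n$ agrees with $\{n:X(n)<0\}$ outside a set of density zero, and its density is $\Prob(X<0)$. This is at least $\Prob(s_1<4)\ge\frac34$ by Markov's inequality. It is less than $1$ because no multiple of $200!$ is stable. \qed

\section{Proofs of Theorems~\ref{thm:count} and~\ref{thm:imaginary}}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We may assume that $n$ is large. Put $b:=s_1(n)-1$, so that $-1<b\le\log n$. By Proposition~\ref{prop:far}, we need only consider $|y|\le\sqrt{\log n}$. For such $y$ with $\re y\ge0$, Lemma~\ref{lem:bessel} and Proposition~\ref{prop:near} give $|f_n(y)-b-B_1(y)|\le\frac13|B_1(y)|$. Every zero of $f_n$ in the closed right half-plane therefore satisfies
\begin{equation}\label{eq:size}
\tfrac34|b|\le|B_1(y)|\le\tfrac32|b| .
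\end{equation}
Write $y=w^2/4$ with $|\arg w|\le\pi/4$. Then \eqref{eq:besselasymp} and \eqref{eq:size} give $|w|\ll\log(2+|b|)$, which is the asserted bound on $|x|$. At such a point, Cauchy's estimate gives $f_n'(y)=\Phi_n'(y)+O(n^{-1/9})$, while $|\Phi_n'(y)|\ge0.8|B_2(y)|\ge0.4$ by Lemma~\ref{lem:bessel}. So these zeros are simple.

It remains to count them. Let $b_0$ be a large absolute constant. If $b\le b_0$, the zeros lie in a fixed disc. The functions $f_n$ are uniformly bounded on the disc of twice the radius, and $f_n(0)>\frac12$. Hence $N(n)=O(1)$ by Jensen's formula, as required.

Now let $b>b_0$, and set $W:=\log b+\frac32\log\log b$. For all complex $y=w^2/4$, inequality \eqref{eq:adm} gives
\[
|\Phi_n(y)-b-B_1(y)|\le B_1(|y|/4)\le e^{|w|/2}.
\]
Since $\cos\frac{3\pi}{10}>\frac12$, this error is small compared with \eqref{eq:besselasymp}. So there is an absolute $w_0$ such that on the simply connected region
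\[
\mathcal K:=\big\{w:\ |\arg w|\le\tfrac{3\pi}{10},\ w_0\le|w|\le2(\log n)^{1/4}\big\}
\]
we have $f_n(w^2/4)-b=e^{L(w)}$, where $L$ is holomorphic and $L(w)=w-\frac32\log w+O(1)$. The zeros of $f_n(w^2/4)$ in $\mathcal K$ are the solutions of
\begin{equation}\label{eq:L}
L(w)=\log b+k\pi i,\qquad k\text{ odd}.
\end{equation}
Let $\mathcal K'$ be the part of $\mathcal K$ where $W/2\le|w|\le2W$. By \eqref{eq:besselasymp} and \eqref{eq:size}, it contains every zero with $|\arg w|\le\pi/4$. On $\mathcal K'$ we have $|L(w)-\log b-(w-W)|<C$ for an absolute constant $C$.

Thus a solution of \eqref{eq:L} with $|\arg w|\le\pi/4$ lies within distance $C$ of $W+k\pi i$, which forces $|k|\pi\le W+2C$. Conversely, let $k$ be odd with $|k|\pi\le W+2C$. The closed disc of radius $C$ about $W+k\pi i$ lies in $\mathcal K'$, because $b_0$ is large and $W\ll\log\log n$. By Rouch\'e's theorem, \eqref{eq:L} has exactly one solution in this disc. This solution satisfies $|\arg w|\le\pi/4$ if $|k|\pi\le W-2C$. Distinct $k$ give distinct solutions, so $N(n)=W/\pi+O(1)$. This is the asserted formula.
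\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imaginary}]
By Proposition~\ref{prop:far}, for large $n$ every root of $P_n$ in the closed right half-plane has modulus less than $1$. Suppose that $x_0\ne0$ is a common root of $P_n(x)$ and $P_n(-x)$. Since $n!P_n$ is monic with integer coefficients, $x_0$ is an algebraic integer. For every conjugate $x'$ of $x_0$, both $x'$ and $-x'$ are roots of $P_n$. One of them lies in the closed right half-plane, so $|x'|<1$. The product of the conjugates is then a nonzero integer of modulus less than $1$, which is impossible. For the last assertion, note that $P_n(iv)=0$ with $v$ real implies $P_n(-iv)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Apostol} T.~M. Apostol, \emph{Modular functions and Dirichlet series in number theory}, 2nd ed., Springer, 1990.

\bibitem{CHNST} S.~Charlton, B.~Heim, M.~Neuhauser, J.~Stumpenhusen, and R.~Tr\"oger, \emph{A positive proportion of the reduced D'Arcais polynomials is not Hurwitz}, arXiv:2608.18842.

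\bibitem{CHS} S.~Charlton, B.~Heim, and J.~Stumpenhusen, \emph{On the smallest counterexample to the log-concavity of the D'Arcais polynomials}, arXiv:2606.09545.

\bibitem{DA} F.~D'Arcais, \emph{D\'eveloppement en s\'erie}, Interm\'ediaire Math. \textbf{20} (1913), 233--234.

\bibitem{HN} B.~Heim and M.~Neuhauser, \emph{On conjectures regarding the Nekrasov--Okounkov hook length formula}, arXiv:1810.02226.

\bibitem{HNR} B.~Heim, M.~Neuhauser, and F.~Rupp, \emph{Imaginary powers of the Dedekind eta function}, Exp. Math., DOI 10.1080/10586458.2018.1468288.

\bibitem{Ingham} A.~E. Ingham, \emph{Some asymptotic formulae in the theory of numbers}, J. London Math. Soc. \textbf{2} (1927), 202--208.

\bibitem{NO} N.~Nekrasov and A.~Okounkov, \emph{Seiberg--Witten theory and random partitions}, in: The unity of mathematics, Progr. Math. \textbf{244}, Birkh\"auser, 2006, 525--596.

\bibitem{Robin} G.~Robin, \emph{Grandes valeurs de la fonction somme des diviseurs et hypoth\`ese de Riemann}, J. Math. Pures Appl. \textbf{63} (1984), 187--213.

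\bibitem{Starr} S.~Starr, \emph{Asymptotics of the d'Arcais numbers at small $k$}, arXiv:2601.18599.

\bibitem{Watson} G.~N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
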